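\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,chngcntr}
\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cD}{\mathscr D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\tI}{\widetilde I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gr}{Gr}
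\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Hodge ideals, microlocal $V$-filtration, and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c t\u a and Popa showed that the Hodge ideals of a $\QQ$-divisor agree with the microlocal $V$-filtration modulo a defining equation. We prove this congruence with a smaller modulus, and we classify the divisors for which it is an equality for all coefficients. They are those whose support is locally defined by the norm of a semisimple Jordan algebra. They are also the only divisors whose Hodge ideals decrease with the coefficient, as multiplier ideals do.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the difference between the Hodge ideals of a $\QQ$-divisor and the microlocal $V$-filtration of a defining equation. The two were compared by Saito \cite{Saito-MLCT} for reduced divisors, and by Musta\c t\u a and Popa \cite{MP2} in general. We sharpen that comparison, and determine when the two coincide.

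Let $X$ be a smooth complex variety of dimension $n$, and let $H={\rm div}(f)$ be a nonzero effective divisor with support $Z$. For $D=\alpha H$, with $\alpha\in\QQ_{>0}$, the Hodge ideals $I_p(D)$ of \cite{MP1} and their variants $I''_p(D)$ describe the Hodge filtration on $\cM(f^{-\alpha})=\cO_X(*Z)f^{-\alpha}$:
$$F_p\cM(f^{-\alpha})=I_p(D)\cdot\cO_X(pZ)f^{-\alpha}=I_p''(D)f^{-p-\alpha}.$$
Thus $I_p''(D)=I_p(D)$ when $H$ is reduced. On the other hand, the $V$-filtration on the graph embedding $\iota_+\cO_X=\bigoplus_j\cO_X\partial_t^j\delta$ gives the ideals
$$\tI_p(D)=\Big\{v_p\ \Big|\ \sum_{j=0}^pv_j\partial_t^j\delta\in V^\alpha\iota_+\cO_X\Big\}.$$
For $\alpha\le1$ this is the term $\widetilde V^{p+\alpha}\cO_X$ of the microlocal $V$-filtration, also known as a higher multiplier ideal \cite{SY}. We put $\tI_p(D)=\cO_X$ for $p<0$.

Let $Q_j(x)=x(x+1)\cdots(x+j-1)$. The main result of \cite{MP2} says that
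$$I_p''(D)=\Big\{\sum_{j=0}^pQ_j(\alpha)f^{p-j}v_j\ \Big|\ \sum_{j=0}^pv_j\partial_t^j\delta\in V^\alpha\iota_+\cO_X\Big\},$$
and hence that $I_p''(D)+(f)=\tI_p(D)+(f)$. It was proved there when $\lceil D\rceil=Z$ or $H=Z$. Davis and Yang \cite{DY} extended it to all $\alpha>0$, and to arbitrary mixed Hodge modules. Our first result replaces $(f)$ by a smaller ideal.

\begin{ithm}\label{A}
For every $p\ge0$ and every rational $\alpha\in(0,1]$, we have
$$I''_p(D)+\mathfrak b_p=\tI_p(D)+\mathfrak b_p,\qquad\text{where}\quad\mathfrak b_p=\sum_{j=1}^pf^j\cdot\tI_{p-2j}(D).$$
For $\alpha>1/2$ this is the smallest modulus of its kind: if $a_1,\dots,a_p$ are integers such that the congruence holds modulo $\sum_jf^j\tI_{a_j}(D)$ for all reduced plane curves, then this ideal contains $\mathfrak b_p$ for every $X$ and $f$.
\end{ithm}

The main question is when no modulus is needed. Equality holds for the first nontrivial Hodge ideal \cite[Corollary B]{MP2}. For $\alpha=1$, Saito found that it holds for ordinary double points and fails for the Fermat cubic cone \cite[(2.4)]{Saito-MLCT}. Davis and Yang realized $\tI_p$ as a flat limit of Hodge ideals, and related equality to left continuity in $\alpha$ \cite[Theorem 1.3, Corollary 1.4]{DY}. L\H orincz and Yang \cite{LY} computed both ideals for semi-invariants on spherical varieties. Zhang \cite{Zhang} showed that for weighted homogeneous isolated singularities, equality holds at level $p+1$ if and only if $\tI_p(D)$ is a power of the maximal ideal.

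We give a classification, with no hypothesis on the singularities. Say that $Z$ is \emph{of Jordan type} at $x$ if, in some analytic coordinates centered at $x$, it is defined by a product $\Delta_1\cdots\Delta_l$ of polynomials in disjoint sets of variables, each of which is one of the following:
\begin{itemize}
\item a coordinate, or a nondegenerate quadratic form in at least three variables;
\item the determinant of a generic matrix, or of a generic symmetric matrix;
\item the Pfaffian of a generic skew-symmetric matrix of even size;
\item the $E_6$-invariant cubic in $27$ variables.
\end{itemize}
These are the norms of the simple complex Jordan algebras. Our main result is:

\begin{ithm}\label{B}
Let $x\in Z$, and fix an integer $p\ge n+1$. The following are equivalent, where all ideals are taken in $\cO_{X,x}$, and $\alpha,\alpha'$ range over $(0,1]\cap\QQ$:
\begin{enumerate}
\item $I''_q(\alpha H)=\tI_q(\alpha H)$ for all $\alpha$ and all $q\ge0$.
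\item $I''_p(\alpha H)=\tI_p(\alpha H)$ for all $\alpha$.
\item There are only finitely many distinct ideals $I_p(\alpha H)$.
\item $I_p(\alpha'H)\subseteq I_p(\alpha H)$ whenever $\alpha\le\alpha'$.
\item $Z$ is of Jordan type at $x$.
\end{enumerate}
\end{ithm}

In particular, these conditions depend only on the support of $H$. By \cite[Corollary B]{MP2}, the images of the ideals $I_p(\alpha Z)$ in $\cO_Z$ always have jumping coefficients. Theorem \ref{B} says exactly when the same is true in $\cO_X$. For instance:

\begin{icor}\label{C}
Let $x$ be an isolated singular point of a reduced divisor $Z$, and let $p\ge n+1$. The ideals $I_p(\alpha Z)_x$ decrease with $\alpha\in(0,1]$ if and only if $x$ is an ordinary double point.
\end{icor}

Theorem \ref{A} is proved in \S\ref{congruence}, and Theorem \ref{B} in \S\ref{coefficients}--\S\ref{jordan}. The implication (5)$\Rightarrow$(1) follows from multiplicity-freeness, by the method of \cite{LY}; the work lies in the converse. We first show that the ideals $\tI_q$ are defined by orders of vanishing along certain subvarieties. Letting $\alpha$ run through a full period then gives a functional equation. It forces the polar map of each tangent cone to be unramified, hence birational, and this produces the Jordan algebra. A rigidity argument finally identifies $f$ with its initial form.

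\medskip\noindent{\bf Remark.} One value of $\alpha$ does not suffice in Theorem \ref{B}, and a lower bound on $p$ that is linear in $n$ is necessary; see \S\ref{examples}. We do not know the smallest such bound, and we do not classify the divisors for which equality holds for a single $\alpha$.

\section{Main results}

\subsection{The set-up}\label{setup}
Our statements are local, so we assume that $X$ is affine, with algebraic coordinates $x_1,\dots,x_n$. Put $y_0=1$ and $y_i=\partial_if/f$ for $1\le i\le n$.

By \cite[Proposition 2.5]{MP2}, the rule $v\partial_t^j\delta\mapsto vf^{-j}Q_j(-s)$ identifies $\iota_+\cO_X(*Z)$ with $\cO_X(*Z)[s]$, where $s=-\partial_tt$ and we omit the symbol $f^s$. Here $\partial_i$ acts as $\nabla_i=\partial_i+sy_i$, and $t$ acts by $u(s)\mapsto fu(s+1)$.

For $\alpha>0$ write $V^\alpha=V^\alpha\iota_+\cO_X=V^\alpha\iota_+\cO_X(*Z)$. This is a $\cD_X[s]$-module, and $V^{\alpha+1}=tV^\alpha$. We fix rational numbers $0=\alpha_0<\dots<\alpha_\ell=1$ such that $V^\alpha$ is constant on each interval $(\alpha_{i-1},\alpha_i]$. Since $s+\gamma$ is nilpotent on $\Gr_V^\gamma$, for every $u\in\cO_X(*Z)[s]$ we have
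\begin{equation}\label{b}
b(s)u\in V^\alpha\quad\text{for some }b\in\CC[s]\text{ with }b(-\alpha)\ne0.
\end{equation}

Let $V_p^\alpha\subseteq V^\alpha$ consist of the polynomials of degree $\le p$. For $p\ge0$ set
$$\cL_p^\alpha=f^{-p}\tI_p(\alpha H),\qquad\cF^\alpha_p=f^{-p}I_p''(\alpha H).$$
Thus $\cL_p^\alpha$ is the set of coefficients of $s^p$ in elements of $V_p^\alpha$. We drop $\alpha$ when it is fixed. We use four results from Hodge theory.
\begin{enumerate}
\item[(H1)] $\cF_p^\alpha=\{u(-\alpha)\mid u\in V^\alpha_p\}$. This is the formula recalled in the Introduction; see \cite[Theorem A]{MP2} and \cite[Corollary 1.2]{DY}.
\item[(H2)] $\Gr^F\cM(f^{-\alpha})$ is a Cohen--Macaulay module over $\Gr^F\cD_X=\cO_X[\xi_1,\dots,\xi_n]$, supported on a finite union of conormal varieties. Indeed, $\cM(f^{-\alpha})$ is a filtered direct summand of a mixed Hodge module \cite[\S2]{MP1}, so \cite[Lemme 5.1.13]{Saito-MHP} applies.
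\item[(H3)] The filtration on $\cM(f^{-\alpha})$ is generated at level $n-1$ \cite[Theorem 10.1]{MP1}.
\item[(H4)] For $0<\alpha\le1$, filter $\cG=\Gr_V^\alpha$ by the images $F_p\cG$ of the $V_p^\alpha$. Then
$$(s+\alpha)^j\cG\cap F_{p+j}\cG=(s+\alpha)^jF_p\cG\quad\text{for all }p\text{ and all }j\ge0.$$
This is the strictness of morphisms of mixed Hodge modules \cite[Proposition 5.1.14]{Saito-MHP}, applied to the powers of the logarithm of monodromy on nearby cycles.
\end{enumerate}

By (\ref{b}), the $\cL_p$ form an increasing exhaustive filtration of $\cO_X(*Z)$, and the kernel of evaluation at $-\alpha$ on $V_p$ is $(s+\alpha)V_{p-1}$. Consider the graded module
$$\cL=\bigoplus_{p\ge0}\cL_ps^p\quad\text{over the domain}\quad\cR=\cO_X[sy_0,\dots,sy_n].$$
With $\xi_i$ acting as $sy_i$, we obtain from (H1) isomorphisms of graded $\cO_X[\xi]$-modules
\begin{equation}\label{N}
\cN:=\cL/s\cL\simeq\bigoplus_pV_p/(V_{p-1}+sV_{p-1})\simeq\Gr^F\cM(f^{-\alpha}).
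\end{equation}
Hence (H3) gives, for $p\ge n-1$,
\begin{equation}\label{gen}
V_{p+1}=V_p+sV_p+\sum_{i=1}^n\nabla_iV_p,\qquad\cL_{p+1}=\sum_{i=0}^ny_i\cL_p.
\end{equation}
In particular, $\cL$ is finitely generated over $\cR$.

\subsection{The sharper congruence}\label{congruence}
In this section $0<\alpha\le1$, and $\tI_p=\tI_p(D)$. The point is that all the coefficients of an element of $V^\alpha$ are constrained.

\begin{lemma}\label{lower}
If $v=\sum_{j=0}^pv_j\partial_t^j\delta\in V^\alpha$, then $v_{p-j}\in\tI_{p-2j}$ for $0\le j\le p$.
\end{lemma}

\begin{proof}
We use induction on $p$. There is nothing to prove if $p\le1$ or $j=0$. Put $v'=\sum_{j\ge1}v_j\partial_t^{j-1}\delta$. Since $\delta\in V^{>0}$, we have $\partial_tv'=v-v_0\delta\in V^{>0}$. The map $\partial_t\colon\Gr_V^\gamma\to\Gr_V^{\gamma-1}$ is injective for $\gamma<1$, so $v'\in V^1\subseteq V^\alpha$. Therefore $V^\alpha$ contains
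$$pv'-(f-t)v=\sum_{j=1}^{p-1}(p-j)v_j\partial_t^{j-1}\delta.$$
The inductive hypothesis, applied to this element, gives $v_{p-j}\in\tI_{(p-2)-2(j-1)}$ for $1\le j<p$. The case $j=p$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the lemma, $\sum_jQ_j(\alpha)f^{p-j}v_j\equiv Q_p(\alpha)v_p$ modulo $\mathfrak b_p$. As $Q_p(\alpha)\ne0$, the first assertion follows from (H1).

For the second, let $p\ge1$ and take $f=x^2+y^N$, with $N\gg0$. By \cite[(2.2.4)]{Saito-MLCT}, for $a\ge0$ the ideal $\tI_a$ is generated by the monomials $x^iy^{(N-1)m+h}$ such that
$$0\le h\le N-2\quad\text{and}\quad i+m+\tfrac12+\tfrac{h+1}N\ge a+\alpha.$$
Since $\alpha>1/2$ and $N$ is large, for $a\in\{p,a_1,\dots,a_p\}$ the intersection of $\tI_a$ with $\CC[x,y^N]=\CC[x,f]$ is contained in $(x,f)^{\max(a+1,0)}$. We also have $x\in\tI_0=I_0(D)$. Hence $I_p(D)$ contains
$$g=f^{p+\alpha}\partial_x^p(xf^{-\alpha})=\frac12\sum_{0\le2j\le p+1}\frac{(-1)^{p-j}(p+1)!\,Q_{p-j}(\alpha)}{j!\,(p+1-2j)!}\,f^j(2x)^{p+1-2j}.$$
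By assumption $g\in\tI_p+\sum_if^i\tI_{a_i}$. Averaging over the $N$-th roots of unity, acting on $y$, we see that $g$ lies in the monomial ideal
$$(x,f)^{p+1}+\sum_if^i(x,f)^{\max(a_i+1,0)}\subseteq\CC[x,f].$$
All the displayed coefficients of $g$ are nonzero. So for each $1\le j\le(p+1)/2$ there is an $i\le j$ with $a_i\le p-i-j$.

Now let $X$ and $f$ be arbitrary. The actions of $t$ and $f-t$ give $f\tI_a\subseteq\tI_{a+1}\subseteq\tI_a$ for all $a$. For $i,j$ as above we obtain
$$f^j\tI_{p-2j}\subseteq f^i\tI_{p-i-j}\subseteq f^i\tI_{a_i}.$$
The remaining summands of $\mathfrak b_p$ are contained in the one with $j=\lfloor(p+1)/2\rfloor$.
\end{proof}

\subsection{From Hodge ideals to the coefficients of $V^\alpha$}\label{coefficients}
The proof of Theorem \ref{B} is organized around the condition
$$({\rm S}_p^\alpha)\qquad\qquad V_p^\alpha\subseteq\cL_p^\alpha[s].$$
It depends on $\alpha$ only through $V^\alpha$, and it is open on $X$. The next lemma concerns stalks at a fixed point. It is a variant of \cite[Corollary 1.4]{DY} and \cite[Lemma 2.4]{Zhang}.

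\begin{lemma}\label{split}
{\rm(i)} If $\cF_p^\beta$ takes the same value for infinitely many $\beta$ with $V^\beta=V^\alpha$, then $({\rm S}_p^\alpha)$ holds.

{\rm(ii)} If $({\rm S}_p^\alpha)$ holds for all $p$, then $\cF_p^\alpha=\cL_p^\alpha$ for all $p$.
\end{lemma}

\begin{proof}
Choose elements $g_i$ and integers $p_i\ge0$ such that, for every $p$, the $g_i$ with $p_i\le p$ form a $\CC$-basis of $\cL_p$. Choose $e_i\in V_{p_i}$ with leading term $g_is^{p_i}$. A nontrivial combination $\sum q_i(s)e_i$ has degree $\max(\deg q_i+p_i)$, and its leading coefficient is a combination of those $g_i$ for which $q_i\ne0$. By induction on the degree, the $e_i$ form a $\CC[s]$-basis of $V^\alpha$. If $V^\beta=V^\alpha$, it follows that the $e_i(-\beta)$ are linearly independent, and that those with $p_i\le p$ span $\cF_p^\beta$. Given $g\in\cO_X(*Z)$, we write $b(s)g=\sum q_ie_i$, with $b$ as in (\ref{b}).

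For (i), let $\mathcal K$ be the common value. By interpolation, $V_p\subseteq\mathcal K[s]$. If $g\in\mathcal K$ and $p_i>p$, then $q_i(-\beta)=0$ for infinitely many $\beta$, so $q_i=0$. Taking leading coefficients gives $g\in\cL_p$.

For (ii), the inclusion $\cF_p\subseteq\cL_p$ is clear. Let $g\in\cL_p$, and suppose that $m=\max\{p_i\mid q_i\ne0\}$ exceeds $p$. By hypothesis $\sum_{p_i=m}q_ie_i$ then lies in $\cL_{m-1}[s]$. Its leading coefficient is not in $\cL_{m-1}$, a contradiction. So $m\le p$, and evaluating at $-\alpha$ gives $g\in\cF_p$.
\end{proof}

\subsection{From the coefficients of $V^\alpha$ to orders of vanishing}\label{orders}
Let $\cC$ be the set of irreducible closed subsets $C\subseteq Z$ whose conormal variety $T_C^*X$ is a component of the support of $\cN$. The only other component is the zero section. Since $\cL$ is finitely generated and torsion-free over $\cR$, this support is the zero set of $s$ in ${\rm Spec}\,\cR$. In particular, $\cC$ is independent of $\alpha$.

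When working with an irreducible $C\subseteq Z$, we shrink $X$ and choose coordinates so that $C=(x_1=\dots=x_r=0)$. Put $k=\CC(C)$ and $E=k(x_1,\dots,x_r)$, and let $E_e\subset E$ consist of the homogeneous functions of degree $e$. A rational function $g$ with $\ord_C(g)\ge e$ has an initial form $\ini_e(g)\in E_e$, and $E_0$ is the residue field of $\ord_C$. For $i\le r$ we have $\ini_{e-1}(\partial_ig)=\partial_i\ini_e(g)$. For $i>r$, the derivation $\partial_i$ does not decrease $\ord_C$. For a polynomial in $s$, we apply $\ini_e$ to each coefficient, and $\ord_C$ is the minimum over the coefficients.

Put $\mu=\ord_C(f)$, $\phi=\ini_\mu(f)$, and $\eta_i=\partial_i\phi/\phi$ for $i\le r$. Euler's identity $\sum x_i\eta_i=\mu$ gives
\begin{equation}\label{legendre}
d\phi/\phi=-\sum_{i=1}^rx_i\,d\eta_i\quad\text{in }\Omega_{E/k}.
\end{equation}

For $C\in\cC$, \emph{localizing at $T_C^*X$} will mean inverting the homogeneous elements outside its prime ideal. Let $R_C$ and $M_C$ be the degree zero parts of the localizations of $\cR$ and $\cL$. Write $w_i=y_i/y_1$ and $\epsilon=w_0=1/y_1$. Then $R_C$ is a one-dimensional local ring of $\cO_X[w_0,\dots,w_n]$. Its residue field is purely transcendental over $k$, on the residues of $w_2,\dots,w_r$. By (\ref{gen}), we have $M_C=\epsilon^q\cL_qR_C$ for $q\ge n-1$.

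\begin{proposition}\label{valuative}
Suppose that $({\rm S}_p^\alpha)$ holds for some $p\ge n+1$. Then for every $C\in\cC$, the functions $\eta_1,\dots,\eta_r$ are algebraically independent over $k$, and there is an integer $c_C$ such that $M_C=\{g\in\CC(X)\mid\ord_C(g)\ge c_C\}$. Moreover, for all $q\ge0$ condition $({\rm S}_q^\alpha)$ holds and
\begin{equation}\label{Lq}
\cL_q=\{g\in\cO_X(*Z)\mid\ord_C(g)\ge c_C-q\ \text{ for all }C\in\cC\}.
\end{equation}
\end{proposition}

We need a criterion for a valuation to be an order of vanishing. The first half of its proof is a computation familiar from Teissier's theory of polar curves \cite{Teissier}.

\begin{lemma}\label{valuation}
Let $W$ be a smooth variety over a field of characteristic zero, with coordinates $x_1,\dots,x_n$. Let $f\ne0$ be a regular function on $W$, and put $y_i=\partial_if/f$. Let $\nu$ be a divisorial valuation with value group $\mathbf Z$ and center $C$ on $W$, such that $\nu(f)>0$. Choose $\epsilon$ with $\nu(\epsilon)=-\min_i\nu(y_i)$. Assume that:
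\begin{enumerate}
\item[(a)] the residue field of $\nu$ is algebraic over the subfield generated by the function field of $C$ and the residues of the ratios $y_i/y_j$, where $\nu(y_j)$ is minimal;
\item[(b)] the derivations $\epsilon^2(y_j\partial_i-y_i\partial_j)$ preserve the valuation ring $\cO_\nu$.
\end{enumerate}
Then $\nu=\ord_C$ and $\nu(\epsilon)=1$.
\end{lemma}

\begin{proof}
The hypotheses do not depend on the coordinates, so assume $C=(x_1=\dots=x_r=0)$. Put $w_i=\epsilon y_i$, so that
\begin{equation}\label{form}
\epsilon\,df/f=\sum_{i=1}^nw_i\,dx_i.
\end{equation}
Since $df/f$ has a pole along $\nu$, the integer $e=\nu(\epsilon)$ is positive.

Choose a uniformizer $\pi$, and elements $z_2,\dots,z_n\in\cO_\nu$ lifting a transcendence basis of the residue field, with $z_i=x_i$ for $i>r$. The derivations $\partial_\pi,\partial_{z_i}$ dual to $d\pi,dz_i$ preserve $\cO_\nu$. Hence $\theta=\pi\partial_\pi$ and the $\partial_{z_i}$ do not decrease $\nu$, and $\nu(\theta h)=\nu(h)$ whenever $\nu(h)\ne0$. Evaluating (\ref{form}) on $\partial_{z_i}$ shows that $\nu(w_i)>0$ for $i>r$. We may therefore assume that $w_1=1$ and, by (a), that $z_i=w_i$ for $2\le i\le r$.

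Let $\lambda=\sum_{i\le r}w_ix_i$. Evaluating (\ref{form}) again gives
$$\theta\lambda=\epsilon\,\theta f/f,\qquad x_i=\partial_{z_i}\lambda-\epsilon\,\partial_{z_i}f/f\quad(2\le i\le r).$$
As $\nu(\lambda)>0$, the first equality gives $\nu(\lambda)=e$. The others, with the definition of $\lambda$, give $\nu(x_i)\ge e$ for all $i\le r$. Thus $\nu\ge e\cdot\ord_C$ on $\cO_{W,C}$.

By (b), the derivations $\zeta_i=\epsilon(\partial_i-w_i\partial_1)$ preserve $\cO_\nu$. We have
$$\theta=\sum_{i=2}^r\frac{\theta x_i}\epsilon\,\zeta_i+\frac{\theta f}f\,\epsilon\partial_1,$$
and $\theta f/f$ is a unit. So $\epsilon\partial_1$, and then every $\epsilon\partial_i$, preserves $\cO_\nu$. Since $\epsilon\partial_if/f\in\cO_\nu$ and $\nu(f)>0$, we also have $\epsilon\partial_i\pi\in\pi\cO_\nu$. Therefore $\nu(\partial_ih)\ge\nu(h)-e$ for all $h$.

If $h\in\cO_{W,C}$ has order $m$, one of its derivatives of order $m$ is a unit, and so $\nu(h)\le me$. We conclude that $\nu=e\cdot\ord_C$, and hence that $e=1$.
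\end{proof}

We will also use Seidenberg's theorem \cite{Seidenberg}: a derivation of a Noetherian domain containing $\QQ$ preserves its normalization. The argument below starts from the two highest coefficients of an element of $V_p$, as does \cite[Lemma 3.3]{Zhang}.

\begin{proof}[Proof of Proposition \ref{valuative}]
Fix $C\in\cC$. Put $R=R_C$ and $M=\cL_{p-1}R$. By (\ref{gen}), and since $p-2\ge n-1$, we have
$$M=y_1\cL_{p-2}R=\epsilon\cL_pR.$$
The ring $R'=\{h\in\CC(X)\mid hM\subseteq M\}$ is finite over $R$. We will show that it is the valuation ring of $\ord_C$.

\emph{Step 1: the normalization of $R'$.} Let $\zeta_i=\epsilon(\partial_i-w_i\partial_1)$. Given $g\in\cL_{p-1}$, choose $u=gs^{p-1}+g's^{p-2}+\cdots$ in $V_{p-1}$. Applying $({\rm S}^\alpha_p)$ to $\nabla_iu$ gives $\partial_ig+y_ig'\in\cL_p$. Eliminating $g'$, we obtain $\zeta_i(g)\in M$. For $h\in\cL_{p-2}$ and $0\le j\le n$, it follows that
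$$\zeta_i(w_j)\,y_1h=\zeta_i(y_jh)-w_j\zeta_i(y_1h)\in M.$$
Thus $\zeta_i(w_j)\in R'$. As $\zeta_i(\cO_X)\subseteq R$, we get $\zeta_i(R)\subseteq R'$. Consequently $\zeta_i$ preserves $M$, hence $R'$, and hence the normalization of $R'$.

Lemma \ref{valuation} now applies to the localization of this normalization at each maximal ideal. So the normalization is the valuation ring $\cO_\nu$ of $\nu=\ord_C$, the ring $R'$ is local, and $\nu(y_1)=-1$. The residues of $w_2,\dots,w_r$ are the $\eta_i/\eta_1$, and $\eta_1$ has degree $-1$. Hence the $\eta_i$ are algebraically independent.

\emph{Step 2: the residue field.} Let $k'\subseteq E_0$ be the residue field of $R'$. It contains $k$ and the $\eta_i/\eta_1$, and it is preserved by the $k$-derivations
$$\bar\zeta_i=\eta_1^{-1}\big(\partial_i-(\eta_i/\eta_1)\partial_1\big),\qquad2\le i\le r.$$
These annihilate $\phi$, so together with the Euler field they form a basis of ${\rm Der}_k(E)$. Their restrictions therefore form a basis of ${\rm Der}_k(E_0)$, and of ${\rm Der}_k(k')$. We claim that $k'=E_0$. This is trivial for $r=1$.

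Suppose $r\ge3$. The fields $\eta_1\bar\zeta_i$ commute, being coordinate fields for $\phi,x_2,\dots,x_r$. Hence $[\bar\zeta_i,\bar\zeta_j]=a_j\bar\zeta_i-a_i\bar\zeta_j$, where $a_i=\bar\zeta_i(\eta_1)/\eta_1$. The bracket preserves $k'$, so all the $a_i$ lie in $k'$. Our basis of ${\rm Der}_k(E)$ thus preserves $k'(\eta_1)$. Evaluating (\ref{legendre}) on this basis gives an invertible linear system for $x_1,\dots,x_r$ over $k'(\eta_1)$. So $k'(\eta_1)=E=E_0(\eta_1)$, and $k'=E_0$.

Suppose $r=2$, with coordinates chosen so that neither $x_1$ nor $x_2$ divides $\phi$. After extending scalars to $\bar k$, the form $\phi$ is a constant times $\prod_j(x_2-a_jx_1)^{m_j}$, with distinct nonzero $a_j$. For $z=x_2/x_1$ we have
$$x_1\eta_1=-\sum_j\frac{m_ja_j}{z-a_j},\qquad x_1\eta_2=\sum_j\frac{m_j}{z-a_j},\qquad\bar\zeta_2(z)=\frac\mu{(x_1\eta_1)^2}.$$
The inclusion $k'\subseteq E_0$ defines a finite map $\PP^1\to\Sigma$ of smooth projective curves. Both the function $\eta_2/\eta_1$ and the form $(x_1\eta_1)^2dz/\mu$, which is dual to $\bar\zeta_2$, are pulled back from $\Sigma$. The form has double poles at the $a_j$ and no other poles. The function takes the distinct values $-1/a_j$ at these points. At a point of ramification index $e$, a pole of order $m\ge1$ pulls back to a pole of order $e(m-1)+1$. So the fiber through $a_1$ is the reduced point $a_1$, and the claim follows.

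Since $R'$ also contains the uniformizer $x_1$, Nakayama's lemma gives $R'=\cO_\nu$. Thus $M_C$ is a fractional ideal of $\cO_\nu$, as asserted.

\emph{Step 3: all levels.} The inclusion $\subseteq$ in (\ref{Lq}) is clear. Let $g$ belong to the right-hand side, and let $m$ be minimal with $g\in\cL_m$. Suppose $m>q$. The nonzero class of $gs^m=s^{m-q}\cdot gs^q$ in $\cN$ then vanishes at the generic point of each $T_C^*X$, for $C\in\cC$. It also vanishes over $X\smallsetminus Z$, where $\cL_0=\cO_X$. This is impossible, since $\cN$ has no embedded primes by (H2). This proves (\ref{Lq}).

Condition $({\rm S}_q^\alpha)$ now says that $\ord_C(u)\ge c_C-q$ for all $u\in V_q$ and $C\in\cC$. It holds for $q=p$, hence for $q\ge p$ by (\ref{gen}). For $q<p$ consider $\nabla_1^{p-q}u\in V_p$. The operator $\nabla_1$ lowers $\ord_C$ by exactly one, because $\partial_1+s\eta_1$ is injective on $E[s]$. The required inequality follows.
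\end{proof}

\subsection{From orders of vanishing to the polar map}\label{polar}
In this section and the next we consider the hypothesis
$$(*)\qquad\text{for some $p\ge n+1$, condition $({\rm S}_p^\alpha)$ holds for all $\alpha\in(0,1]\cap\QQ$.}$$
Since $V_p^{\alpha+1}=tV_p^\alpha$ and $\cL_p^{\alpha+1}=f\cL_p^\alpha$, Proposition \ref{valuative} then applies to every $\alpha>0$.

\begin{proposition}\label{quadratic}
Assume $(*)$, and let $C\in\cC$. Then every $\partial_i\eta_j$ is a quadratic form in $\eta_1,\dots,\eta_r$, with coefficients in $k$.
\end{proposition}

We assume $(*)$ and fix $C$ until the end of the section. Write $c=c(\alpha)$ for the integer $c_C$. The commuting operators $\bar\nabla_i=\partial_i+s\eta_i$ act on $E((s^{-1}))$. If $P\in k[\xi_1,\dots,\xi_r]$ is a nonzero form of degree $m$, then $P(\bar\nabla)$ is $s^mP(\eta)$ plus terms of lower degree in $s$, and $P(\eta)\ne0$. Hence it maps $E_e((s^{-1}))$ bijectively onto $E_{e-m}((s^{-1}))$.

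\begin{lemma}\label{Phi}
There are $k$-linear maps $\Phi^\alpha\colon E_e\to E_e((s^{-1}))$, of the form
$$\Phi^\alpha(g)=s^{c-e}\big(g+T^\alpha(g)s^{-1}+\cdots\big),$$
such that $\Phi^\alpha(\eta_ig)=\bar\nabla_i\Phi^\alpha(g)$, and such that $\ini_{c-q}(u)=\Phi^\alpha(\ini_{c-q}u_q)$ for every $u=\sum_ju_js^j\in V_q^\alpha$.
\end{lemma}

\begin{proof}
By Proposition \ref{valuative}, the map $\ini_{c-q}$ is defined on $V_q$ and vanishes on $V_{q-1}+sV_{q-1}$. By (\ref{N}), it induces a map $\cN\to E((s^{-1}))$. This map carries the action of $P\in\cO_X[\xi]$ to that of $\bar P(\bar\nabla)$, where $\bar P\in k[\xi_1,\dots,\xi_r]$ is the restriction of $P$ to $T_C^*X$. It therefore extends to the localization of $\cN$ at $T_C^*X$.

By the description of $M_C$, the degree $q$ part of that localization is identified with $E_{c-q}$, through the initial form of the coefficient of $s^q$. Under this identification $\xi_i$ acts as $\eta_i$, for $i\le r$. The resulting maps have the stated properties.
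\end{proof}

By the construction, every homogeneous $g\in E$ has the form $\ini_{c-q}(u_q)$ after multiplication by some nonzero $P(\eta)$. It will thus be enough to check the identities below on elements $\ini_{c-q}(u_q)$.

\begin{lemma}\label{functional}
Put $\Phi=\Phi^{\alpha_1}$. There is a monic $b\in\QQ[s]$ of degree $\mu$ such that, for all homogeneous $g\in E$,
$$b(s)\cdot\Phi(\phi g)(s)=\phi\cdot\Phi(g)(s+1).$$
\end{lemma}

\begin{proof}
Put $\alpha_{\ell+1}=\alpha_1+1$. For $1\le i\le\ell$, let $\alpha=\alpha_i$ and $\alpha'=\alpha_{i+1}$, and let $j=c(\alpha')-c(\alpha)\ge0$. We claim that $\Phi^{\alpha'}=(s+\alpha)^j\Phi^\alpha$.

For $\cG=\Gr_V^\alpha=V^\alpha/V^{\alpha'}$ we have $\Gr^F\cG=\cL^\alpha/\cL^{\alpha'}$. Its localization at $T_C^*X$ is killed by $s^j$, since $\epsilon^jM_C^\alpha=M_C^{\alpha'}$. (Localizing over $\cR$ or over $\cO_X[\xi]$ gives the same result, as $s$ is nilpotent on this module.) By (H4), the submodule $(s+\alpha)^j\cG$, with the induced filtration, has graded module $s^j\Gr^F\cG$. So its characteristic variety does not contain $T_C^*X$.

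Given $u\in V_q^\alpha$, there is therefore a $P\in\cD_X$, of some order $m$, whose symbol has nonzero restriction $\bar P$ to $T_C^*X$, and such that
$$P(s+\alpha)^ju\in V^{\alpha'}_{q+m+j}.$$
Let $g=\ini_{c(\alpha)-q}(u_q)$. Taking initial forms in degree $c(\alpha)-q-m=c(\alpha')-(q+m+j)$ gives
$$(s+\alpha)^j\bar P(\bar\nabla)\Phi^\alpha(g)=\Phi^{\alpha'}(\bar P(\eta)g)=\bar P(\bar\nabla)\Phi^{\alpha'}(g).$$
This proves the claim.

Since $c(\alpha_1+1)=c(\alpha_1)+\mu$, we obtain $\Phi^{\alpha_1+1}=b(s)\Phi$, with $b$ monic of degree $\mu$. On the other hand, $V_q^{\alpha_1+1}=tV_q^{\alpha_1}$, and $t$ acts on initial forms by $v(s)\mapsto\phi\,v(s+1)$. This operator commutes with the $\bar\nabla_i$. Hence $\Phi^{\alpha_1+1}(\phi g)(s)=\phi\,\Phi(g)(s+1)$.
\end{proof}

\begin{lemma}\label{algebra}
The matrix $(\partial_i\eta_j)$ is invertible over $k[x,1/\phi]$. Moreover, there is a graded subring $A\subseteq k[x,1/\phi]$ that is finite over $k[\eta]$, is preserved by the $\partial_i$, and contains $1/\phi$ and all the $x_i/\phi$.
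\end{lemma}

\begin{proof}
Regard $T=T^{\alpha_1}$ as a $k$-linear operator on the graded ring $E_\bullet=\bigoplus_eE_e$. Comparing the second highest coefficients in Lemmas \ref{Phi} and \ref{functional} gives, for some constant $\kappa$,
$$[T,\eta_i]=\partial_i,\qquad[T,\phi]=\phi\cdot\Big(\kappa-\sum_ix_i\partial_i\Big).$$

Consider the homogeneous $a\in E$ such that $[T,a]$ is a differential operator of order $\le1$. They include $k$, the $\eta_i$, and $\phi$. They are closed under products, quotients, and sums in a given degree. Now the derivations $\partial/\partial\eta_i$ preserve the algebraic extension $k(\eta,\phi)$ of $k(\eta)$, so (\ref{legendre}) shows that $k(\eta,\phi)=E$. Every homogeneous element of $E$ is thus a quotient of homogeneous elements of $k[\eta,\phi]$, and has the property in question. It follows that $[[T,a],a']$ is multiplication by an element $\langle a,a'\rangle\in E_\bullet$. This pairing is symmetric, is a derivation in each variable, and satisfies $\langle\eta_i,a\rangle=\partial_ia$.

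Let $\bar\cL\subseteq E_\bullet$ be the $k$-span of all the $\ini_{c-q}(\cL_q^{\alpha_1})$. It is a nonzero finitely generated graded $k[\eta]$-module. It is preserved by $T$, because $({\rm S}_q^{\alpha_1})$ holds for all $q$. Put
$$A=\{a\in E_\bullet\mid a\bar\cL\subseteq\bar\cL\}.$$
This ring is finite over $k[\eta]$, hence contained in the normal ring $k[x,1/\phi]$. We have $\langle A,A\rangle\subseteq A$, and in particular $\partial_iA\subseteq A$.

By (\ref{Lq}), for every multi-index $\gamma$ we have
\begin{equation}\label{higher}
(\partial^\gamma f/f)\,\cL_q\subseteq\cL_{q+|\gamma|}.
\end{equation}
So $A$ contains all the $\partial^\gamma\phi/\phi$. Since the $\partial_i\phi$ are linearly independent, the derivatives of $\phi$ of order $\mu-1$ span the linear forms. Hence $A$ contains $1/\phi$ and the $x_i/\phi$.

The ring $k[x,1/\phi]$ is therefore a localization of $A$, so it contains all the $\langle x_i,x_j\rangle$. Finally,
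$$\sum_m(\partial_m\eta_i)\langle x_m,x_j\rangle=\langle\eta_i,x_j\rangle=\partial_ix_j,$$
which gives the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quadratic}]
We only use Lemma \ref{algebra}, so we may extend scalars and assume that $k$ is algebraically closed. It suffices to show that $E=k(\eta)$. Indeed, we then have $A=k[\eta]$, and $\partial_i\eta_j\in A$ has degree $-2$. We may assume $r\ge2$.

Let $\nu$ be a normalized valuation of $E_0$ lying over a prime divisor of ${\rm Proj}\,k[\eta]=\PP^{r-1}$. By purity of the branch locus and the simple connectedness of $\PP^{r-1}$, it suffices to show that $\nu$ is unramified. If its center on ${\rm Proj}\,k[x]$ is not contained in $(\phi=0)$, this holds because the polar map $[\eta]$ is \'etale away from $(\phi=0)$, by the lemma.

Otherwise, we may assume that the center meets the chart with coordinates $z_j=x_j/x_1$, for $j\ge2$. Put $\phi'=\phi/x_1^\mu$ and $m=\nu(\phi')>0$. On $E_0$ we have $\partial/\partial z_j=x_1\partial_j$, and the logarithmic derivatives of $\phi'$ are the $x_1\eta_j$, for $j\ge2$. Say that $x_1\eta_2$ has the least valuation among them; this valuation is negative. Put $\epsilon=1/(x_1\eta_2)$ and $w_j=\eta_j/\eta_2$ for $1\le j\le r$. Euler's identity reads
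\begin{equation}\label{euler}
w_1+\sum_{j\ge2}z_jw_j=\mu\epsilon.
\end{equation}
Thus all the $w_j$ lie in $\cO_\nu$, and $\cO_\nu$ is a localization of the normalization of $A[\eta_2^{-1}]_0$. The derivations $\epsilon\,\partial/\partial z_j=\eta_2^{-1}\partial_j$ preserve this last ring, hence also $\cO_\nu$, by Seidenberg's theorem. The residue field of $\nu$ is finite over the field generated by the residues of the $w_j$. In view of (\ref{euler}), both hypotheses of Lemma \ref{valuation} hold for $\phi'$.

So $\epsilon$ is a uniformizer, and $m$ is the multiplicity of $\phi'$ along the center of $\nu$. We have $m<\mu$, since a point of multiplicity $\mu$ would give a linear relation among the $\partial_i\phi$. Differentiating (\ref{euler}), and using $\sum_{j\ge2}w_jdz_j=\epsilon\,d\phi'/\phi'$, we find
$$dw_1+\sum_{j\ge2}z_j\,dw_j\equiv(\mu-m)\,d\epsilon\pmod{\epsilon\,\Omega_{\cO_\nu/k}}.$$
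The $dw_j$ also span the differentials of the residue field. By Nakayama's lemma they generate $\Omega_{\cO_\nu/k}$, and so $\nu$ is unramified.
\end{proof}

\subsection{From the polar map to Jordan algebras}\label{jordan}
We now pass from the generic points of the subvarieties in $\cC$ to arbitrary points.

\begin{proposition}\label{normalform}
If $(*)$ holds, then $Z$ is of Jordan type at each of its points.
\end{proposition}

By (\ref{higher}) and (\ref{gen}), multiplication by $\partial^\gamma f/f$ maps $\cL_n$ into $(y_0,\dots,y_n)^{|\gamma|}\cL_n$. The determinant trick gives an equation of integral dependence for $\partial^\gamma f/f$. Locally in the classical topology, we deduce an inequality
\begin{equation}\label{gradient}
|\partial^\gamma f/f|\le{\rm const}\cdot\big(1+|df/f|\big)^{|\gamma|}\quad\text{where }f\ne0.
\end{equation}
By the chain rule, such inequalities hold in any analytic coordinates.

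In the next two lemmas, a polynomial has \emph{essential variables} $x_1,\dots,x_r$ if it involves only these, and its $r$ partial derivatives are linearly independent. This can always be arranged by a linear change of coordinates.

\begin{lemma}\label{homogeneous}
Let $\Psi$ be a polynomial of degree $\mu\ge1$, with essential variables $x_1,\dots,x_r$. Suppose that $|\partial^\gamma\Psi/\Psi|\le{\rm const}\cdot|d\Psi/\Psi|^{|\gamma|}$ on $(\Psi\ne0)$, for all $\gamma$. Then the $\eta_i=\partial_i\Psi/\Psi$, for $i\le r$, are algebraically independent, and $\Psi$ is a translate of a homogeneous polynomial.
\end{lemma}

\begin{proof}
Put $h_\gamma=\partial^\gamma\Psi/\Psi$. The map $h=(h_\gamma)$ is injective on $\CC^r\smallsetminus(\Psi=0)$. Indeed, if $h(a)=h(a')$, then $\Psi(a+x)$ and $\Psi(a'+x)$ are proportional, hence equal. So $\Psi$ is constant in the direction $a-a'$, which forces $a=a'$.

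The closure $Y$ of the image of $h$ is thus irreducible of dimension $r$. The inequalities hold on $Y$, so the projection $\eta\colon Y\to\CC^r$ is proper. It is therefore finite and surjective, which gives the first assertion.

The $j$-th coefficient of the minimal polynomial of $h_\gamma$ over $\CC(\eta)$ is a polynomial bounded by a multiple of $|\eta|^{j|\gamma|}$. It is therefore homogeneous of degree $j|\gamma|$. Let $\vartheta$ be the extension of $\sum\eta_i\partial/\partial\eta_i$ to $\CC(x)$. Differentiating the minimal polynomial gives $\vartheta h_\gamma=|\gamma|h_\gamma$.

Since $\partial_i\eta_j=\partial_i\partial_j\Psi/\Psi-\eta_i\eta_j$, the derivations $[\vartheta,\partial_i]$ and $\partial_i$ agree on $\CC(\eta)$, hence on $\CC(x)$. Applying them to $x_j$ shows that $\vartheta x_j=a_j-x_j$, for some $a_j\in\CC$. Taking $|\gamma|=\mu$ gives $\vartheta\Psi=-\mu\Psi$. So $\Psi$ is homogeneous in $x-a$.
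\end{proof}

\begin{lemma}\label{equimultiple}
Let $G(x,\tau)$ be holomorphic near $0\in\CC^n\times\CC$, and suppose that it satisfies {\rm(\ref{gradient})} with respect to $x$, uniformly in $\tau$. Suppose that the initial form $\phi$ of $G(x,0)$ has degree $\mu\ge1$ and essential variables $x_1,\dots,x_r$. Choose homogeneous operators $P_1,\dots,P_r\in\CC[\partial_x]$ of order $\mu-1$ with $P_i\phi=x_i$.

Then the $\partial_i\phi/\phi$, for $i\le r$, are algebraically independent. Moreover, all the $\partial_x^\gamma G$ with $|\gamma|<\mu$ vanish on the smooth germ $W=(P_1G=\dots=P_rG=0)$.
\end{lemma}

\begin{proof}
Suppose that $(a_j,\tau_j)\to0$ and $\rho_j\to0$, and that $\rho_j^{-\mu}G(a_j+\rho_jx,\tau_j)$ converges locally uniformly to a polynomial $\Psi$ of degree $\mu$. Rescaling (\ref{gradient}) and passing to the limit shows that Lemma \ref{homogeneous} applies to $\Psi$. With $(a_j,\tau_j)=0$ we have $\Psi=\phi$, and the first assertion follows.

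If the second assertion fails, there are points $(a_j,\tau_j)\in W$ tending to $0$ such that
$$\rho_j:=\max_{|\gamma|<\mu}|\partial_x^\gamma G(a_j,\tau_j)|^{1/(\mu-|\gamma|)}>0.$$
Note that $\rho_j\to0$. By Taylor's formula, a subsequence gives a limit $\Psi\ne\phi$ whose top form is $\phi$, with $(P_i\Psi)(0)=0$ for all $i$. By Lemma \ref{homogeneous}, $\Psi(x)=\phi(x-a)$ for some $a\in\CC^n$. But then $P_i\Psi=x_i-a_i$, so the first $r$ coordinates of $a$ vanish. Hence $\Psi=\phi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normalform}]
Take algebraic coordinates centered at a point $0\in Z$, such that the initial form $\phi_0$ of $f$ has essential variables $x_1,\dots,x_r$. Let $\mu=\deg\phi_0$.

\emph{Step 1: the tangent cone.} Apply Lemma \ref{equimultiple} to $G=f$, and replace $x_i$ by $P_if$ for $i\le r$. Near $0$, the function $f$ has order $\mu$ along $C=(x_1=\dots=x_r=0)$. Its initial form $\phi$ along $C$ lies in $\cO_{C,0}[x_1,\dots,x_r]$, and specializes to $\phi_0$.

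The Hessian determinant of $\log\phi_0$ is nonzero, hence so is that of $\log\phi$. Thus the $\eta_i=\partial_i\phi/\phi$ are algebraically independent over $\CC(C)$. The homomorphism $gs^q\mapsto\ini_{-q}(g)$ maps $\cR$ onto the $n$-dimensional ring $\cO_C[\eta]$, and kills $s$. It follows that $C\in\cC$.

By Proposition \ref{quadratic}, each $\phi\,\partial_i\partial_j\phi$ is a $\CC(C)$-linear combination of the products $\partial_a\phi\,\partial_b\phi$, with $a\le b\le r$. These products remain linearly independent at $0$, so the coefficients lie in $\cO_{C,0}$. The relations therefore specialize to $\phi_0$. By Lemma \ref{casalis} in the Appendix, after a linear change of coordinates we have
$$\phi_0=\Delta_1^{m_1}\cdots\Delta_l^{m_l},\qquad m_i\ge1,$$
where the $\Delta_i$ are norms of simple Jordan algebras, in disjoint sets of variables. Put $\Delta=\prod_i\Delta_i$.

\emph{Step 2: removing the higher terms.} Suppose that in some analytic coordinates $f=\phi_0+\psi+\cdots$, where $\psi$ is homogeneous of degree $\mu+j$, with $j\ge1$, and the dots have higher order. The family
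$$G(x,\tau)=\tau^{-\mu}f(\tau x)=\phi_0+\tau^j\psi+O(\tau^{j+1})$$
satisfies (\ref{gradient}), uniformly in $\tau$, near every point $(a,0)$ with $a\in\CC^n$.

Let $m=\mult_a\phi_0\ge2$. By Lemma \ref{equimultiple} and the implicit function theorem, there is a curve $a(\tau)=a+O(\tau^j)$ such that $G(\cdot,\tau)$ has multiplicity at least $m$ at $a(\tau)$. For $|\gamma|\le m-2$ we have $\partial^\gamma\phi_0(a(\tau))=O(\tau^{2j})$, and hence
$$0=\partial_x^\gamma G(a(\tau),\tau)=\tau^j\partial^\gamma\psi(a)+O(\tau^{j+1}).$$
Thus $\mult_a\psi\ge\mult_a\phi_0-1$ for all $a$. It follows that $\psi=(\phi_0/\Delta)\psi'$, for a polynomial $\psi'$ that vanishes on the singular locus of $(\Delta=0)$.

By Lemma \ref{radical}, $\psi'$ lies in the Jacobian ideal of $\Delta$. Each variable occurs in at most one $\Delta_i$, so $(\phi_0/\Delta)\partial_i\Delta$ is a constant multiple of $\partial_i\phi_0$. Hence $\psi=\sum_ih_i\partial_i\phi_0$, with $h_i$ homogeneous of degree $j+1$. The substitution $x_i\mapsto x_i-h_i$ removes $\psi$.

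By induction on $j$, there is a formal change of coordinates, tangent to the identity, that takes $f$ to $\phi_0$. Artin's approximation theorem \cite{Artin} gives a convergent one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (1) implies (2). Also, (2) implies (3) and (4): the ideals $\tI_p(\alpha H)$ have these properties, and $I''_p(\alpha H)$ is the product of $I_p(\alpha H)$ with a fixed principal ideal.

Assume (3) or (4). On each interval $(\alpha_{i-1},\alpha_i)$, the stalk of $\cF_p^\beta$ takes some value infinitely often. This is clear under (3). Under (4), for $u\in V_p^\beta$ we have $u(-\beta')\in\cF_p^\beta$ for all rational $\beta'\in[\beta,\alpha_i]$. So $\cF_p^\beta$ is the span of all coefficients of elements of $V_p^{\alpha_i}$, and does not depend on $\beta$. By Lemma \ref{split}(i), condition $(*)$ holds in a neighborhood of $x$. Proposition \ref{normalform} gives (5).

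Finally, assume (5). By Lemma \ref{split}(ii), it suffices to prove $({\rm S}_q^\alpha)$ at $x$ for all $q$ and $\alpha$. The $V$-filtration commutes with analytification, so this depends only on the analytic germ of $f$. That germ is a unit times $\prod\Delta_i^{m_i}$, and the unit can be absorbed by rescaling the variables of $\Delta_1$. We may thus assume that $X=\CC^n$ and $f=\prod\Delta_i^{m_i}$.

We now argue as in \cite{LY}. Let $\Gamma$ be the product of the connected structure groups of the Jordan algebras and the general linear group of the remaining variables. Then $f$ is a semi-invariant, and $\cO_X(*Z)$ is a direct sum of pairwise non-isomorphic irreducible representations $W$; see the Appendix. For $\zeta\in{\rm Lie}(\Gamma)$, the operator $\nabla_\zeta-\zeta$ is a constant multiple of $s$. Hence $V^\alpha$ is preserved by the action of $\Gamma$ on coefficients, and
$$V^\alpha=\bigoplus_WW\otimes b_W\CC[s]$$
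for suitable nonzero polynomials $b_W$. So $\cL_q$ is the sum of the $W$ with $\deg b_W\le q$, and $V_q\subseteq\cL_q[s]$.
\end{proof}

\section{Consequences}

\subsection{Isolated singularities and examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{C}]
If the norm of a semisimple Jordan algebra has degree at least $3$, its zero set is singular along the line spanned by a primitive idempotent. So an isolated singularity is of Jordan type if and only if it is defined by a nondegenerate quadratic form in all the variables. Now apply Theorem \ref{B}.
\end{proof}

The following examples concern the quantifiers in Theorem \ref{B}.

\begin{example}
The curve $Z=(xy(x+y)=0)$ is not of Jordan type at the origin. If $\mathfrak m$ is the maximal ideal there, then \cite[(2.2.4)]{Saito-MLCT} gives $\tI_p(Z)=\mathfrak m^{2p+1}$. Hence $I_p(Z)=\tI_p(Z)$ for all $p$, by \cite[Theorem 1.1]{Zhang}. So equality for $\alpha=1$ does not imply equality for all $\alpha$.
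\end{example}

\begin{example}
The singularity $x_1^2+\dots+x_{n-1}^2+x_n^3$ is not of Jordan type, and its minimal exponent is $\frac n2-\frac16$. By \cite[Corollary C]{MP2}, we have $I_p(\alpha Z)=\cO_X$ for all $\alpha\in(0,1]$ when $p\le\frac n2-\frac76$. So the bound on $p$ must grow linearly with $n$.
\end{example}

\subsection{Appendix: some facts about Jordan algebras}
We use the following standard facts about finite-dimensional unital complex Jordan algebras; see \cite{Jacobson} and \cite{FK}. Let $L_u$ be multiplication by $u$, and put $P(u)=2L_u^2-L_{u^2}$. Then $u$ is invertible if and only if $P(u)$ is, and in that case $u^{-1}=P(u)^{-1}u$ and $P(u^{-1})=P(u)^{-1}$. An algebra with no nonzero nil ideal is a product of simple algebras. The non-invertible elements of a simple algebra form the zero set of its norm, which is one of the irreducible polynomials listed in the Introduction.

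For a simple algebra of rank $\rho$, the norm is a semi-invariant of the connected structure group, which is reductive. The ring of polynomial functions is a multiplicity-free representation of this group. Its highest weight vectors are the monomials in the principal minors $\Delta^{(1)},\dots,\Delta^{(\rho)}$ of a Jordan frame, the last of which is the norm \cite[Theorem XI.2.4]{FK}.

The next lemma is a complex analogue of Casalis's theorem on exponential families with homogeneous quadratic variance \cite{Casalis}. We include a proof, since no positivity is available here.

\begin{lemma}\label{casalis}
Let $\phi$ be a homogeneous polynomial on $U=\CC^r$. Suppose that the $\eta_i=\partial_i\phi/\phi$ are algebraically independent, and that each $\partial_i\eta_j$ is a quadratic form in $\eta$. Then $U$ is a product of simple Jordan algebras, and $\phi$ is a constant times a product of positive powers of their norms.
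\end{lemma}

\begin{proof}
View $\eta$ as a dominant rational map $U\dashrightarrow U^*$. By hypothesis $\partial_a\eta=-Q(\eta)a$ for $a\in U$, where $Q(u)\colon U\to U^*$ is symmetric and depends quadratically on $u\in U^*$. Let $Q(u,v)$ be the polarization, with $Q(u,u)=Q(u)$.

Euler's identity gives $Q(\eta(x))x=\eta(x)$. Differentiating it gives $Q(\eta(x),v)x=v$ for all $v$ in the image of $Q(\eta(x))$. The symmetry of the second derivatives of $\eta$ gives
\begin{equation}\label{symmetry}
Q(u,Q(u)a)b=Q(u,Q(u)b)a.
\end{equation}

Choose $e\in U$ such that $Q(\eta(e))$ is invertible, and use this map to identify $U$ with $U^*$. Let $B$ be the resulting nondegenerate symmetric form. Then $\eta(e)=e$, $Q(e)={\rm id}$, and all the $Q(u,v)$ are self-adjoint. The commutative product $uv=Q(u,v)e$ has unit $e$, and (\ref{symmetry}) with $b=e$ says that
$$L_uQ(u)=Q(u,u^2).$$
Substitute $u=e+\lambda v$. The coefficients of $\lambda$ and $\lambda^2$ give $Q(e,v)=L_v$ and $Q(v)=2L_v^2-L_{v^2}$. The same identity now reads
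$$2L_u^3+L_{u^3}=2L_uL_{u^2}+L_{u^2}L_u.$$
Taking adjoints gives $L_uL_{u^2}=L_{u^2}L_u$. So $U$ is a Jordan algebra, $Q=P$, and $\eta(x)=x^{-1}$ as rational maps.

If $v$ is nilpotent, then $\frac d{d\lambda}\log\phi(e+\lambda v)=B((e+\lambda v)^{-1},v)$ is a polynomial in $\lambda$. Being the logarithmic derivative of a polynomial, it is zero. So $B(e,v)=0$. If $v$ lies in a nil ideal, it follows that $B(u,v)=B(e,uv)=0$ for all $u$, and hence $v=0$. Thus $U$ is semisimple.

If $x$ is invertible, then $\eta$ is regular at $x$, so $\phi(x)\ne0$. Conversely, if $\phi(x)\ne0$, then $P(x)P(\eta(x))={\rm id}$ by continuity, so $x$ is invertible. Hence $\phi$ has the same zero set as the product of the norms.
\end{proof}

\begin{lemma}\label{radical}
If $\Delta$ is a product of norms of simple Jordan algebras in disjoint sets of variables, then the ideal $J(\Delta)$ generated by its partial derivatives is radical.
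\end{lemma}

\begin{proof}
For a single factor this is classical, and can be seen as follows. We may assume that the rank is $\rho\ge2$; let $e_1,\dots,e_\rho$ be the Jordan frame. The ideal $J(\Delta)$ contains $\Delta^{(\rho)}=\Delta$ and $\Delta^{(\rho-1)}=\partial_{e_\rho}\Delta$. The other principal minors do not vanish at the critical point $e_1+\dots+e_{\rho-2}$. So $J(\Delta)$ and its radical are subrepresentations containing the same highest weight vectors, and they are equal.

If $\Delta=\Delta'\Delta''$, with factors in disjoint sets of variables, then $\Delta'\in J(\Delta')$ and $\Delta''\in J(\Delta'')$. Choosing bases of the two polynomial rings adapted to these inclusions, we see that
$$J(\Delta)=\Delta''J(\Delta')+\Delta'J(\Delta'')=(\Delta',\Delta'')\cap J(\Delta')\cap J(\Delta'').$$
The three ideals on the right are radical, by induction on the number of factors.
\end{proof}

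\end{document}
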